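\documentclass[12pt]{amsart}
\title{A short proof of typical boundedness of torsion in the CM case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand\leg{\genfrac(){.4pt}{}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Rr}{\mathcal{R}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\tors}{\operatorname{tors}}

\begin{document}

\begin{abstract}
Write $T_{\CM}(d)$ for the greatest number of rational torsion points on a CM
elliptic curve over a number field of degree $d$. Bourdon, Clark and Pollack
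proved that $T_{\CM}(d)$ is bounded away from a set of degrees of arbitrarily
small upper density. Their proof combines the class field theory of CM curves
with a theorem of Erd\H{o}s and Wagstaff on shifted primes. We give a short proof
that needs only basic facts about elliptic curves and the theorems of Dirichlet
and Mertens on primes. Class field theory is replaced by reduction at all the
places above an inert prime. The Erd\H{o}s--Wagstaff theorem is proved along the
way, from the Cauchy--Schwarz inequality and one truncated inclusion-exclusion.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\addtocounter{subsection}{-1}
\subsection{Notation and conventions}\noindent
The letters $\ell$, $p$ and $q$ are reserved for primes. As usual, $\varphi$ and
$\mu$ are the functions of Euler and M\"obius, and $\omega(n)$ counts the distinct
prime factors of $n$. Upper and lower asymptotic density are written
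$\overline{\delta}$ and $\underline{\delta}$. All implied constants are absolute.
By \emph{Mertens' estimates} we mean that, for a constant $c$ and all $t \ge 2$,
\[ \sum_{p \le t} \frac{1}{p} = \log\log t + c + O\Big(\frac{1}{\log t}\Big),
\qquad \sum_{p \le t} \frac{\log p}{p} \ll \log t. \]

Endomorphisms and automorphisms of an elliptic curve are taken over an algebraic
closure of the ground field. A curve $E$ over a number field has \emph{CM} when
$\End(E)$ is an order $\OO$, not necessarily maximal, in an imaginary quadratic
field $K$. We let $T_{\CM}(d)$ be the maximum of $\#E(F)[\tors]$ as $F$ runs over
the number fields of degree $d$ and $E_{/F}$ over the CM elliptic curves.

\subsection{The typical size of $T_{\CM}(d)$}\noindent
By work of Breuer \cite{breuer10} and Clark--Pollack \cite{CP15}, the upper order
of $T_{\CM}(d)$ is $d\log\log d$. Most degrees behave very differently, as
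Bourdon, Clark and Pollack discovered.

\begin{thm}[{\cite[Theorem 1.1]{BCP}}]\label{thm:main}\mbox{ }
\begin{enumerate}
\item To each $\epsilon>0$ there corresponds a $B_\epsilon \in \Z^+$ with
\[ \overline{\delta}(\{d \in \Z^+ \mid T_{\CM}(d) \ge B_\epsilon\}) \le \epsilon. \]
\item Every $B \in \Z^+$ satisfies
\[ \underline{\delta}(\{d \in \Z^+ \mid T_{\CM}(d) \ge B\}) > 0. \]
\end{enumerate}
\end{thm}

Our purpose is to give a simpler proof of this theorem; we do not revisit the
other results of \cite{BCP}. The substance lies in part (i), which we obtain in
the uniform shape
\begin{equation}\label{eq:uniform}
\#\{d \le x \mid T_{\CM}(d) \ge B\} \ll \frac{x}{(\log B)^{1/41}}
\qquad (x \ge 1,\ B \ge 2).
\end{equation}
The exponent is not the best possible. McNew, Pollack and Pomerance \cite{MPP17}
showed that the upper and lower densities of $\{d \mid T_{\CM}(d) > B\}$ are
$(\log B)^{-\eta+o(1)}$, where $\eta = 0.08607\dots$. In another direction, Clark,
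Milosevic and Pollack \cite{CMP18} extended part (i) to CM abelian varieties of
any fixed dimension.

We keep the plan of \cite{BCP}: large torsion forces a fixed multiple of $d$ to
have a divisor of a special form, and few integers have such a divisor. Both
halves are given new, self-contained proofs.

\subsection{The algebraic result}\noindent
All that we need to know about CM curves is the following.

\begin{thm}\label{thm:alg}
Suppose that a CM elliptic curve over a number field $F$ of degree $d$ has an
$F$-rational point of order $N$. Then
\[ u^{12d} \equiv 1 \pmod{N} \quad\text{for every integer $u$ coprime to $N$}. \]
\end{thm}

The corresponding step in \cite[Lemma 2.3]{BCP} has five cases, depending on the
shape of the $\ell$-primary torsion and the behavior of $\ell$ in $\OO$ and in
$K$. It rests on two theorems from \cite{CP15}, one placing ray class fields
inside division fields and one controlling the degrees of division fields. Later,
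Bourdon and Clark \cite{BC20} showed that
$\varphi(N) \mid \#\OO^{\times} \cdot [F:K(j(E))]$ when $F \supset K$. This is
stronger than Theorem \ref{thm:alg}, and it too depends on class field theory and
the main theorem of complex multiplication.

Our argument uses neither, and has no cases. Its closest relative is the work of
Prasad and Yogananda \cite{PY01}, who used supersingular primes to recover
inequalities of Silverberg \cite{silverberg88} of the type $\varphi(N) \ll d$.
They select places of small residue degree and compare Chebotarev densities. An
inequality of this type says nothing about typical boundedness, for which one needs
a divisibility. We get one by using \emph{every} place above a supersingular
prime, since the local degrees add up to $d$.

\subsection{The analytic result}\noindent
The second ingredient is quoted in \cite{BCP} from \cite{EW80}. As it carries
much of the difficulty, we prove it.

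\begin{thm}[Erd\H{o}s--Wagstaff]\label{thm:EW}
Let $x \ge 1$ and $y \ge 2$. Then
\[ \#\{n \le x \mid \ell-1 \text{ divides } n \text{ for some prime } \ell > y\}
\ll \frac{x}{(\log y)^{1/40}}. \]
\end{thm}

In \cite{EW80} the exponent is an unspecified positive constant; sharp estimates
are in \cite{MPP17} and \cite{ford17}. The underlying principle is the one behind
Erd\H{o}s's multiplication table theorem \cite{erdos55}: the integers $\ell-1$,
$m$ and $(\ell-1)m$ cannot all have the usual number of small prime factors. The
earlier proofs known to us sort integers by their numbers of prime factors, and
then call on distribution theorems for those numbers, such as the results of
Hardy--Ramanujan or Hal\'asz for ordinary integers and of Erd\H{o}s or Timofeev for
shifted primes (see \cite[\S\S3--5]{ford17}).

We use the same principle, but need no such theorems. Weighting $n$ by a constant
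raised to its number of small prime factors is a standard device \cite{HT88}. We
merge this weight and the primality of $\ell$ into a single product of periodic
functions of the pair $(\ell-1,m)$. That product is then estimated by truncating
its expansion, as in Brun's pure sieve.

\section{Proof of Theorem \ref{thm:alg}: Divisibility from supersingular primes}
\noindent
We start over a finite field. The next lemma is classical and goes back to Deuring
\cite{deuring41}; we include the proof.

\begin{lem}\label{lem:ss}
Let $p \ge 5$, and let $A$ be an elliptic curve over $\F_{p^f}$. Suppose that
$\alpha^2 = [\Delta]$ for some $\alpha \in \End(A)$ and some integer $\Delta$ with
$\leg{\Delta}{p} = -1$. Then $p^{12f}-1$ annihilates $A(\F_{p^f})$.
\end{lem}

\begin{proof}
The group $A(\overline{\F}_p)[p]$ has order $1$ or $p$ \cite[III.6.4]{AEC}. If it
had order $p$, then $\alpha$ would act on it as a square root of $\Delta$ in
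$\F_p$. So it is trivial, and $[p^f]$ is purely inseparable of degree $p^{2f}$
\cite[III.4.10]{AEC}. Such a map is the $p^{2f}$-power Frobenius followed by an
isomorphism \cite[II.2.12]{AEC}. That is,
\[ [p^f] = \zeta \circ \pi^2, \]
where $\pi$ is the $p^f$-power Frobenius endomorphism and $\zeta$ is an
automorphism of $A$. The automorphism group has order $2$, $4$ or $6$
\cite[III.10.1]{AEC}, and $[p^f]$ is central in $\End(A)$. Hence
$\pi^{24} = (\zeta^{-1}[p^f])^{12} = [p^{12f}]$. But $\pi$ fixes every point of
$A(\F_{p^f})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
Call the curve $E$, and let $\Delta<0$ be the discriminant of the order $\End(E)$,
so that $\End(E)$ contains a square root of $\Delta$. Let $p > \max\{N,3\}$ be a
prime with $\leg{\Delta}{p} = -1$, large enough that $E$ has good reduction at
every prime $\pp$ of $F$ above $p$. Write $e_\pp$ and $f_\pp$ for the ramification
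index and residue degree. Good reduction induces a ring homomorphism on
endomorphisms \cite[\S II.4]{AT} and is injective on torsion of order prime to $p$
\cite[VII.3.1]{AEC}. So Lemma \ref{lem:ss} gives $p^{12 f_\pp} \equiv 1 \pmod{N}$
for each $\pp \mid p$. Since $d = \sum_{\pp \mid p} e_\pp f_\pp$,
\begin{equation}\label{eq:inert}
p^{12d} = \prod_{\pp \mid p} \big(p^{12 f_\pp}\big)^{e_\pp} \equiv 1 \pmod{N}.
\end{equation}

Now let $u$ be coprime to $N$. After adding a multiple of $N$, we may assume that
$u$ is also coprime to $\Delta$. The Kronecker symbol $\chi = \leg{\Delta}{\cdot}$
is a character modulo $|\Delta|$ with $\chi(-1) = -1$ \cite[Lemma 1.14]{cox}, so
$\chi(\pm u) = -1$ for one choice of sign. By Dirichlet's theorem, there are
arbitrarily large primes $p \equiv \pm u \pmod{N|\Delta|}$ with this sign. They
satisfy \eqref{eq:inert}, and so $u^{12d} = (\pm u)^{12d} \equiv 1 \pmod{N}$.
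\end{proof}

\section{Proof of Theorem \ref{thm:EW}: Large shifted prime divisors}
\noindent
We use the Bonferroni inequalities in the following form.

\begin{lem}\label{lem:bonf}
Let $P$ be squarefree, and let $r \ge 0$ be even. For each $q \mid P$ let
$t_q \in [0,1]$, and put $t_s = \prod_{q \mid s} t_q$ for $s \mid P$. Then
\[ \prod_{q \mid P}(1-t_q) \le \sum_{\substack{s \mid P\\ \omega(s) \le r}} \mu(s) t_s
\le \prod_{q \mid P}(1-t_q) + \frac{1}{(r+1)!}\bigg(\sum_{q \mid P} t_q\bigg)^{r+1}. \]
\end{lem}

\begin{proof}
Take independent events with probabilities $t_q$. The product is the probability
that none occurs. Inclusion-exclusion overestimates this when stopped at the even
level $r$, and underestimates it when stopped at level $r+1$. The two truncations
differ by $\sum_{s \mid P,\ \omega(s) = r+1} t_s$, which is at most
$(\sum_q t_q)^{r+1}/(r+1)!$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EW}]
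We may assume that $y$ is a large integer. It is enough to prove the bound with
$\ell$ restricted to the range $y \le \ell-1 < y^2$, since we can then replace $y$
by $y^{2^j}$ and sum a geometric series over $j \ge 0$. Put
\[ L = \log y, \qquad z = \exp(L^{9/10}), \qquad r = 2\lceil L^{1/20} \rceil,
\qquad M = z^{4r}. \]
Then $\log M \asymp L^{19/20}$, and so $z < M < y$.

We first discard the primes with $\ell - 1 \ge x/M$. If such a prime contributes,
then $w \le \ell-1 \le wM$, where $w = \max\{y, x/M\}$. By Mertens' estimates, the
number of $n \le x$ lost is at most
\[ \sum_{w < \ell \le 2wM} \frac{2x}{\ell} \ll x\,\frac{\log M}{\log w}
\ll x L^{-1/20}. \]
It remains to count the set $\Aa$ of $n \le x$ having a divisor $\ell-1$ in
$[y,Y)$, where $Y = \min\{y^2, x/M\}$. We may assume that $Y>y$.

Let $P = \prod_{q \le z} q$ and $\nu(n) = \omega(\gcd(n,P))$. By Cauchy--Schwarz,
\begin{equation}\label{eq:CS}
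(\#\Aa)^2 \le \sum_{n \le x} (3/2)^{\nu(n)} \cdot \sum_{n \in \Aa} (2/3)^{\nu(n)}.
\end{equation}
Since $(3/2)^{\nu(n)} = \sum_{s \mid \gcd(n,P)} 2^{-\omega(s)}$, the first sum is
at most
\[ x \prod_{q \le z}\Big(1+\frac{1}{2q}\Big) \ll x (\log z)^{1/2} = x L^{9/20}. \]
Thus $\#\Aa \ll xL^{-1/40}$ will follow once we prove that
\begin{equation}\label{eq:goal}
\sum_{n \in \Aa} (2/3)^{\nu(n)} \ll x L^{-1/2}.
\end{equation}

Let $\Rr$ be the set of pairs of positive integers $(a,m)$ with $y \le a < Y$ and
$am \le x$. For $q \le z$, define
\[ g_q(a,m) = \begin{cases}
1 & \text{if } q \mid a+1,\\
1/3 & \text{if } q \nmid a+1 \text{ and } q \mid am,\\
0 & \text{otherwise}.
\end{cases} \]
The product $\prod_{q \le z}(1-g_q(a,m))$ is nonnegative on $\Rr$. When $a+1$ is
prime it equals $(2/3)^{\nu(am)}$, because $a+1>z$. Put
$g_s = \prod_{q \mid s} g_q$, and let $\Ss$ be the set of divisors $s$ of $P$ with
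$\omega(s) \le r$. The first inequality of Lemma \ref{lem:bonf} gives
\begin{equation}\label{eq:expand}
\sum_{n \in \Aa} (2/3)^{\nu(n)} \le \sum_{(a,m) \in \Rr}\, \prod_{q \le z}(1-g_q(a,m))
\le \sum_{s \in \Ss} \mu(s) \sum_{(a,m) \in \Rr} g_s(a,m).
\end{equation}

Of the $q^2$ residue pairs modulo $q$, there are $q$ on which $g_q = 1$ and $2q-2$
on which $g_q = 1/3$. So $g_q$ has mean value
\[ t_q = \frac{5}{3q} - \frac{2}{3q^2}, \]
and by the Chinese remainder theorem $g_s$ has mean value
$t_s = \prod_{q \mid s} t_q$ on $(\Z/s\Z)^2$. Set $X = x\log(Y/y)$, so that
$0 < X \le xL$. The number of points of $\Rr$ congruent to a given pair
$(a_0,m_0)$ modulo $s$ is
\[ \sum_{\substack{y \le a < Y\\ a \equiv a_0 \,(\mathrm{mod}\ s)}}
\Big(\frac{x}{as} + O(1)\Big)
= \frac{X}{s^2} + O\Big(\frac{x}{y} + Y\Big)
= \frac{X}{s^2} + O\Big(\frac{x}{M}\Big), \]
by comparing the sum with an integral. Hence the last inner sum in
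\eqref{eq:expand} is $Xt_s + O(s^2x/M)$. Every $s \in \Ss$ is at most $z^r$, so
these errors total $O(z^{3r}x/M) = O(x/z)$. The second inequality of Lemma
\ref{lem:bonf} now yields
\[ \sum_{n \in \Aa} (2/3)^{\nu(n)}
\le X \Big(e^{-\sigma} + \frac{\sigma^{r+1}}{(r+1)!}\Big) + O\Big(\frac{x}{z}\Big), \]
where
\[ \sigma = \sum_{q \le z} t_q = \frac{5}{3}\log\log z + O(1)
= \frac{3}{2}\log L + O(1). \]
As $y$ is large, $r \ge e^2\sigma$, and so
$\sigma^{r+1}/(r+1)! \le (e\sigma/(r+1))^{r+1} \le e^{-r-1} \le e^{-\sigma}$.
Since $Xe^{-\sigma} \ll xL \cdot L^{-3/2}$, we have \eqref{eq:goal}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}: The typical size of $T_{\CM}(d)$}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
We prove \eqref{eq:uniform}. Define $y \ge 2$ by $\log y = (\log B)^{40/41}$, and
put
\[ h(n) = \sum_{\ell \le y}\ \sum_{\substack{k \ge 1\\ \varphi(\ell^k) \mid n}} \log\ell. \]
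Suppose that $T_{\CM}(d) \ge B$. Take a curve $E_{/F}$ attaining $T_{\CM}(d)$, and
let $N$ be the exponent of $E(F)[\tors]$. This group lies in $E[N]$, so
$N^2 \ge B$. Let $\ell^k$ be any prime power dividing $N$. Since
$(\Z/\ell^k\Z)^{\times}$ has a cyclic subgroup of index at most $2$, Theorem
\ref{thm:alg}, applied to a point of order $\ell^k$, shows that
$\varphi(\ell^k) \mid 24d$. Therefore either $\ell - 1 \mid 24d$ for some prime
$\ell>y$, or
\[ h(24d) \ge \sum_{\ell^k \mid N} \log \ell = \log N \ge \tfrac12 \log B. \]
By Theorem \ref{thm:EW}, the first alternative holds for $O(x/(\log y)^{1/40})$
values of $d \le x$. The second holds for $O(x\log y/\log B)$ values, because
\[ \sum_{n \le 24x} h(n)
\le 24x \sum_{\ell \le y} \sum_{k \ge 1} \frac{\log \ell}{\varphi(\ell^k)}
= 24x \sum_{\ell \le y} \frac{\ell \log \ell}{(\ell-1)^2} \ll x\log y. \]
With our choice of $y$, both counts are $O(x/(\log B)^{1/41})$.
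\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Here we follow \cite{BCP}. Fix a CM elliptic curve over $\Q$ and a number field
$F_0$ over which it has a point of order $B$. Since $F_0$ has extensions of every
degree, $T_{\CM}(d) \ge B$ for all multiples $d$ of $[F_0:\Q]$. These have density
$1/[F_0:\Q]$.
\end{proof}

\begin{rmk}
One should not expect to dispense with a sieve altogether, because Theorem
\ref{thm:main}(i) implies Brun's theorem that $\sum 1/p$ converges over the primes
$p$ for which $6p+1$ is also prime. Indeed, for each prime
$\ell \equiv 1 \pmod 3$ there is a CM curve with a rational point of order $\ell$
in degree $(\ell-1)/3$ \cite[Theorem 1(a)]{CCS13}. So for $p$ as above,
$T_{\CM}(d) > p$ whenever $2p \mid d$. If the series diverged, then for each $B$
almost every even $d$ would have such a divisor $2p$ with $p > B$, contradicting
Theorem \ref{thm:main}(i) for $\epsilon < \frac12$.
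\end{rmk}

\end{document}
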